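\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ques}{Question}

\newcommand{\Mb}{\overline{M}}
\newcommand{\G}{\mathcal G}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathsf T}
\newcommand{\K}{\mathsf K}
\newcommand{\E}{\mathsf E}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Aut}{Aut}

\title[Chern character of Gromov--Witten gauge theory]{On the Chern character of Gromov--Witten gauge theory of a point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In \cite{FTT}, Gromov--Witten invariants of the Artin stack $[\mathrm{pt}/\C^\times]$ are constructed as $K$-theory classes on the moduli space of stable pointed curves. We give a closed formula for their Chern characters, in every genus and at every positive integer level, and we bound their degrees as polynomials in the level.
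\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
In \cite{FTT}, Frenkel, Teleman and Tolland extended Gromov--Witten theory to the target $[\mathrm{pt}/\C^\times]$. Their moduli stack parametrizes line bundles on nodal curves, and it is neither separated nor of finite type. They proved that certain tautological complexes on it nevertheless have coherent pushforward to $\Mb_{g,n}$. Their proof gives no formula for the resulting $K$-theory classes.

The ranks of these classes are given by the index formula of Teleman--Woodward \cite{TW}, which concerns a single smooth curve. Its simplest case is the Verlinde formula. There the whole Chern character over $\Mb_{g,n}$ was found by Marian--Oprea--Pandharipande--Pixton--Zvonkine \cite{MOPPZ}, and Damiolini--Gibney--Tarasca \cite{DGT} treated other vertex algebras, including those of even lattices. These two works do not allow the index classes $R\pi_*L^b$, which make up the rest of the theory. On fine compactified Jacobians, Bae--Molcho--Pixton \cite{BMP} computed the pushforwards of monomials in divisor classes of weight at most $2g$. Invariants for $GL_N$ are constructed in \cite{HF}. To our knowledge, the Chern characters of the classes of \cite{FTT} have not been computed in arbitrary genus.

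This paper settles the following questions about these classes.

\begin{ques}\label{q1}
How do they restrict to the boundary of $\Mb_{g,n}$?
\end{ques}

\begin{ques}\label{q2}
What are their Chern characters?
\end{ques}

\begin{ques}\label{q3}
How do the Chern characters depend on the level?
\end{ques}

\subsection{Gauge-theoretic Gromov--Witten invariants}
We work over $\C$, and we assume throughout that $n\geq1$ and $2g-2+n>0$. A \emph{Gieseker bundle} consists of a prestable curve $(C,x_1,\dots,x_n)$ and a line bundle $L$ on $C$ such that
\begin{itemize}
\item $C$ is obtained from a stable curve by replacing each node in some set of nodes by a single unmarked $\mathbb P^1$, called a bubble;
\item $L$ has degree $1$ on every bubble.
\end{itemize}
The other degrees of $L$ are arbitrary. Gieseker bundles of genus $g$ form an open substack $\G_{g,n}$ of the Picard stack of prestable curves. Let $F:\G_{g,n}\to\Mb_{g,n}$ be the forgetful map and let $\pi$ be the universal curve. Put
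\[
N_b=R\pi_*L^{b}\quad(b\in\Z),\qquad \Theta=(\det N_1)^{-1},\qquad z_i=x_i^*L,\qquad q_i=x_i^*\omega_\pi .
\]

\begin{thm}[\cite{FTT}]\label{thm:FTT}
For all integers $r\geq1$, $a_i$ and $b_j$, the complex
\[
RF_*\Big(\Theta^r\otimes\bigotimes_{i=1}^nz_i^{a_i}\otimes\bigotimes_{j=1}^mN_{b_j}\Big)
\]
is bounded with coherent cohomology.
\end{thm}

The classes of these complexes in $K(\Mb_{g,n})$ are the invariants of \emph{level} $r$. Schur functors of $N_b$ are summands of its tensor powers, so we may also insert the Adams operations $\Psi^kN_b$. Fix finitely many variables $t_{k,b}$, with $k\geq1$ and $b\in\Z$, and let $\Lambda=\C[[t]]$. The Chern characters of the invariants are the coefficients of
\[
\Omega_{g,n}(z^{a_1},\dots,z^{a_n})=\ch RF_*\Big(\Theta^r\otimes\bigotimes_iz_i^{a_i}\otimes\exp\sum_{k,b}t_{k,b}\Psi^kN_b\Big)\in H^*(\Mb_{g,n},\Lambda).
\]
We extend $\Omega_{g,n}$ multilinearly to insertions in $\mathcal H=\C[z^{\pm1}][[t,u]]$, where $u$ acts at the $i$-th marking as $\psi_i=c_1(q_i)$. We always write $q=e^u$ and $q'=e^{u'}$.

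\subsection{Main results}
For $j\in\Z$, let $h_j(x,y)=(x^{j+1}-y^{j+1})/(x-y)$. Define
\[
W(z,q)=\sum_{k,b}t_{k,b}\frac{z^{kb}}{1-q^k},\qquad
\varphi(z,z')=\sum_{k,b}t_{k,b}\,z^kz'^k\,h_{b-2}(z^k,z'^k),
\]
and the difference operator
\[
(\T\eta)(z)=z^r\,e^{W(qz,q)-W(z,q)}\,\eta(qz).
\]
Let $\T'$ be the same operator in the variables $z',q'$, and put
\begin{equation}\label{eq:K}
\K=e^{\varphi}+\frac{z\,\T'e^{\varphi}-z'\,\T e^{\varphi}}{z'-z}.
\end{equation}
The coefficient of each monomial in $t$ in $\K$ is a Laurent polynomial in $z,z',q,q'$; see \eqref{eq:Kexp}. This kernel answers Question \ref{q1}.

\begin{thm}\label{thm:split}
For the gluing map $\xi:\Mb_{g-1,n+2}\to\Mb_{g,n}$, we have
\[
\xi^*\Omega_{g,n}(\eta_1,\dots,\eta_n)=\Omega_{g-1,n+2}(\eta_1,\dots,\eta_n,\K),
\]
where $\K$ is inserted at the two new markings. For a separating node, the same formula holds with $\Omega_{g_1,n_1+1}\otimes\Omega_{g_2,n_2+1}$ on the right.
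\end{thm}

The kernel depends on the cotangent lines at the node, so $\Omega$ is not a cohomological field theory as it stands. To compute it, we use for each $r$-th root of unity $\rho$ the Gaussian functional
\[
\gamma_\rho(z^a)=\rho^a\,q^{a(r-a)/2r},
\]
extended linearly in $t$ and $u$. Define $s_{\rho,j}$, $I_\rho$ and $\E_{\rho\rho'}$ by
\begin{gather*}
\log\gamma_\rho(e^W)=\sum_{j\geq-1}s_{\rho,j}\,u^j,\qquad
I_\rho(\eta)=e^{-s_{\rho,-1}/u}\,\gamma_\rho(\eta\,e^W),\\
\E_{\rho\rho'}(u,u')=\frac{r\,\delta_{\rho\rho'}-(I_\rho\otimes I_{\rho'})(\K)}{u+u'}.
\end{gather*}
By Lemmas \ref{lem:int} and \ref{lem:unit}, the logarithm has at most a simple pole, and $I_\rho(\eta)$ and $\E_{\rho\rho'}$ are power series. Our main theorem answers Question \ref{q2}.

\begin{thm}\label{thm:main}
For every $r\geq1$, the class $\Omega_{g,n}(\eta_1,\dots,\eta_n)$ equals
\begin{multline*}
e^{(r-1)\lambda_1/2}\sum_{\Gamma}\ \sum_{\rho:V(\Gamma)\to\mu_r}\frac1{|\Aut\Gamma|}\,
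\xi_{\Gamma*}\Bigg[\prod_{v}r^{g(v)-1}\exp\Big(-\sum_{j\geq0}s_{\rho(v),j}\,\kappa_j[v]\Big)\\
\times\prod_{i=1}^nI_{\rho(i)}(\eta_i)(\psi_i)\prod_{e=(h,h')}\E_{\rho(h)\rho(h')}(\psi_h,\psi_{h'})\Bigg].
\end{multline*}
Here $\Gamma$ runs over stable graphs of genus $g$ with $n$ legs, and each leg or half-edge carries the root of unity of its vertex. The $\kappa_j$ are the Arbarello--Cornalba classes, with $\kappa_0[v]=2g(v)-2+n(v)$.
\end{thm}

Without index classes, the formula is a familiar one. For $A=(a_1,\dots,a_n)$ with $\sum a_i=0$, Pixton's class $\mathsf P^{d,r}_g(A)$ of \cite{JPPZ} is the degree $d$ part of
\[
\sum_{\Gamma,w}\frac{r^{-h^1(\Gamma)}}{|\Aut\Gamma|}\,\xi_{\Gamma*}\Bigg[\prod_ie^{a_i^2\psi_i}\prod_{e=(h,h')}\frac{1-e^{-w(h)w(h')(\psi_h+\psi_{h'})}}{\psi_h+\psi_{h'}}\Bigg].
\]
Here $w$ runs over weightings mod $r$. These take values in $\{0,\dots,r-1\}$, are congruent to $a_i$ on the legs, and sum to zero mod $r$ on each edge and at each vertex.

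\begin{cor}\label{cor:pixton}
For every $r\geq1$,
\[
\ch RF_*\Big(\Theta^r\otimes\bigotimes_iz_i^{a_i}\Big)=r^g\,e^{\frac12\left((r-1)\lambda_1+\sum a_i\psi_i\right)}\sum_{d\geq0}(-2r)^{-d}\,\mathsf P^{d,r}_g(A).
\]
\end{cor}

Our last result concerns Question \ref{q3}.

\begin{thm}\label{thm:poly}
Let $\alpha$ be a fixed product of classes $z_i^{\pm1}$ and $\Psi^kN_b$. For $r$ sufficiently large, $\ch_dRF_*(\Theta^r\otimes\alpha)$ is a polynomial in $r$ of degree at most $g+d$.
\end{thm}

\begin{rmk}
In genus zero the Chern character determines the $K$-theory class, so Theorem \ref{thm:main} determines the invariants completely. In higher genus the $K$-theory class carries more information, such as the action of automorphisms of curves, which we do not compute.
\end{rmk}

As in \cite{MOPPZ}, we combine a calculation over smooth curves with Teleman's classification of semisimple field theories \cite{Te}. The index classes require three further steps. We determine the kernel \eqref{eq:K}, we sum the contributions of all index classes over smooth curves, and we prove the identity of Lemma \ref{lem:unit}, which lets us transform $\Omega$ into a cohomological field theory.

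\section{The restriction to the boundary}

\subsection{Rules of calculation}
Since $F$ is not quasi-compact, we first justify the operations that we use. Let $\mathcal T$ be the smallest thick subcategory of perfect complexes on $\G_{g,n}$ that contains $z_i^{\pm1}$, $q_i^{\pm1}$ and all $N_b$ and is closed under tensor product. By Theorem \ref{thm:FTT}, the map $\alpha\mapsto[RF_*(\Theta^r\otimes\alpha)]$ is well defined on $K_0(\mathcal T)$. Every $K$-theory identity below comes from exact triangles in a category of this kind.

The operation $\Psi^k$ is the trace of a $k$-cycle on the $k$-th tensor power. It raises line bundles to the $k$-th power. It is also additive on exact triangles: a triangle filters the tensor power $S_k$-equivariantly, and the mixed graded pieces are induced from subgroups that contain no $k$-cycle.

A gluing map is \'etale locally the inclusion of a Cartier divisor, and $F$ is flat. Hence $RF_*$ commutes with base change along gluing maps.

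Finally, the K\"unneth formula holds. Over an affine \'etale chart of $\Mb_{g,n}$, exhaust $\G_{g,n}$ by open substacks of finite type. The cohomology groups of $\Theta^r\otimes\alpha$ on these substacks form towers of vector spaces of countable dimension. By Theorem \ref{thm:FTT}, their $\lim$ and $\lim^1$ also have countable dimension. Such a tower is pro-isomorphic to its limit. Indeed, if the Mittag-Leffler condition failed, then $\lim^1$ would have uncountable dimension, and a surjective tower that does not stabilize has a limit of uncountable dimension. So the K\"unneth formula for stacks of finite type passes to the limit.

\begin{lemma}\label{lem:shift}
The class $\Omega_{g,n}(\eta_1,\dots,\eta_n)$ does not change when one $\eta_i$ is replaced by $\T\eta_i$.
\end{lemma}

\begin{proof}
The map $L\mapsto L(-x_i)$ is an automorphism of $\G_{g,n}$ over $\Mb_{g,n}$. The quotient $L^b(-jx_i)/L^b(-(j+1)x_i)$ is $z_i^bq_i^j$. Therefore pullback fixes the other $z_j$ and acts by
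\[
z_i\mapsto q_iz_i,\qquad N_b\mapsto N_b+\frac{(q_iz_i)^b-z_i^b}{1-q_i},\qquad \Theta\mapsto\Theta\otimes z_i .
\]
On the generating series, this is the operator $\T$.
\end{proof}

We also record an expansion of the kernel. Write $\T'e^\varphi=z'^rA_0$ and $\T e^\varphi=z^rB_0$, where $A_0$ and $B_0$ are independent of $r$. Since $q\,h_{b-2}(q,1)-h_{b-1}(q,1)=-1$, we have
\begin{equation}\label{eq:diag}
A_0|_{z'=z}=B_0|_{z'=z}=\exp\Big(-\sum_{k,b}t_{k,b}z^{kb}\Big).
\end{equation}
Thus $z'-z$ divides $A_0-B_0$, and
\begin{equation}\label{eq:Kexp}
\K=e^\varphi+A_0\sum_{a=1}^{r-1}z^az'^{r-a}+z^rz'\,\frac{A_0-B_0}{z'-z}.
\end{equation}

\subsection{Proof of Theorem \ref{thm:split}}
Let $\xi:M'\to\Mb_{g,n}$ be a gluing map of either type, with new markings $p$ and $p'$. Let $\G'$ be the stack of Gieseker bundles $(C',L')$ over $M'$, with classes $N_b'$ and $\Theta'$. In the separating case, $\G'$ is a product of two stacks. We write $z,z'$ for the fibers of $L'$ at $p,p'$, and $q,q'$ for the cotangent lines there.

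Consider $Z=\G_{g,n}\times_{\Mb_{g,n}}M'$. The smoothing parameter of the distinguished node pulls back to a local coordinate on $\G_{g,n}$ when there is no bubble over that node, and to a product of two coordinates when there is one. So $Z$ has normal crossings, and its double locus $Y$ is the locus with a bubble. The normalization $\nu:P\to Z$ parametrizes a choice of node of $C$ over the distinguished node. There is an exact sequence
\begin{equation}\label{eq:nc}
0\to\nu_*\mathcal O_P(-\nu^{-1}Y)\to\mathcal O_Z\to\mathcal O_Y\to0 .
\end{equation}
We compute the contributions of its outer terms. The descriptions of $Y$ and $P$ below are the rank one case of constructions of Gieseker \cite{Gi} and Kausz \cite{Ka}; see also \cite{NR}.

\emph{The double locus.} Removing the bubble gives an isomorphism $Y\cong\G'$. Indeed, a bubble with a line bundle of degree one is determined by the fibers $z,z'$ at its two ends, since its space of sections is $z\oplus z'$. The cohomology of $L^b$ on the bubble has class $h_b(z,z')$. Hence
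\[
N_b|_Y=N_b'+h_b(z,z')-z^b-z'^b=N_b'+zz'\,h_{b-2}(z,z'),\qquad \Theta|_Y=\Theta' .
\]
So $Y$ contributes the insertion $e^\varphi$.

\emph{The normalization.} The stack $P$ is the $\mathbb P^1$-bundle over $\G'$ of lines $S\subset z\oplus z'$. To see this, let $\Delta$ and $\Delta'$ be the disjoint divisors in this bundle where $S\to z$ and $S\to z'$ vanish. Then
\[
\mathcal O(-\Delta)=S/z,\qquad\mathcal O(-\Delta')=S/z' .
\]
Blow up the pullback of $C'$ along $p\times\Delta$ and $p'\times\Delta'$, with exceptional divisors $E$ and $E'$. The bundle $\widetilde L=L'(-E-E')$ has degree one on the exceptional curves, and its fibers along the proper transforms of $p$ and $p'$ are both $S$. Gluing these two sections gives a Gieseker bundle with a chosen node.

Conversely, cut a curve of $P$ at its chosen node and twist the bundle by the bubble divisors $E+E'$. The result descends to a bundle $L'$ on the curve obtained by contracting these bubbles. The fiber $S$ at the node maps to $z$ and to $z'$. The two maps never vanish together, since there is at most one bubble over the node. These constructions are mutually inverse, and $\nu^{-1}Y=\Delta+\Delta'$.

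The conormal bundle of $p\times\Delta$ is $q\oplus S/z$. So for every $j\in\Z$, the pushforward of $\mathcal O(-jE)|_E$ to $P$ has class $(1-S/z)\,h_j(q,S/z)$. We have the identity
\[
(1-y)h_j(q,y)=\big(h_j(q,1)-y\,h_j(q,y)\big)-\big(h_{j-1}(q,1)-y\,h_{j-1}(q,y)\big).
\]
Telescoping from $h_{-1}=0$ in either direction, we find that twisting $L'^b$ by $-bE$ changes its index by
\[
c_b(z,q,S)=S\,h_{b-1}(qz,S)-z^b\,h_{b-1}(q,1).
\]
Gluing the two sections subtracts $S^b$. Therefore
\[
N_b|_P=N_b'+c_b(z,q,S)+c_b(z',q',S)-S^b,\qquad \Theta|_P=\Theta'\otimes\frac{zz'}{S}.
\]
The first term of \eqref{eq:nc} thus contributes the pushforward to $\G'$ of
\[
f(S)=\frac{S^2}{zz'}\Big(\frac{zz'}S\Big)^r\exp\sum_{k,b}t_{k,b}\Psi^k\big(c_b(z,q,S)+c_b(z',q',S)-S^b\big).
\]
By the cohomology of line bundles on $\mathbb P^1$, this pushforward is
\[
\frac{z'f(z)-zf(z')}{z'-z}.
\]
At $S=z$ we have $c_b(z,q,z)=0$ and
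\[
c_b(z',q',z)-z^b=zq'z'\,h_{b-2}(z,q'z')+\frac{(q'z')^b-z'^b}{1-q'} .
\]
Hence $f(z)=(z/z')\,\T'e^\varphi$, and likewise $f(z')=(z'/z)\,\T e^\varphi$. This gives the second term of \eqref{eq:K}. The theorem follows from base change and, in the separating case, the K\"unneth formula. \qed

\section{The formula for the Chern character}

\subsection{Smooth curves}

\begin{lemma}\label{lem:int}
The series $u\log\gamma_\rho(e^W)$ and $I_\rho(z^a)$ lie in $\Lambda[[u]]$. On $M_{g,n}$ we have
\[
\Omega_{g,n}(\eta_1,\dots,\eta_n)=e^{(r-1)\lambda_1/2}\sum_{\rho\in\mu_r}r^{g-1}\exp\Big(-\sum_{j\geq0}s_{\rho,j}\kappa_j\Big)\prod_{i=1}^nI_\rho(\eta_i)(\psi_i).
\]
\end{lemma}

\begin{proof}
We first treat a single monomial $\Theta^r\otimes\bigotimes_iz_i^{a_i}\otimes\bigotimes_{j=1}^m\Psi^{k_j}N_{b_j}$. Put $c_j=k_jb_j$. Over $M_{g,n}$, the stack $\G_{g,n}$ is $\coprod_dJ^d\times B\C^\times$, where $J^d$ is the relative Picard variety. On the $d$-th component, the monomial has $\C^\times$-weight
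\[
\sum a_i+\sum c_j-r(d+1-g).
\]
So its pushforward vanishes unless $r$ divides $\sum a_i+\sum c_j$. In that case exactly one $d$ contributes, and we fix it.

Write $\ell=c_1(L)$ and $K=c_1(\omega_\pi)$. Grothendieck--Riemann--Roch gives
\[
c_1(\Theta)=-\tfrac12\pi_*(\ell^2-\ell K)-\lambda_1,\qquad
\ch\Psi^kN_b=\pi_*\Big(e^{kb\ell}\frac K{e^{kK}-1}\Big).
\]
Pass to the $m$-th fiber power $\mathcal C^m$ of the universal curve, with extra points $y_1,\dots,y_m$ and their cotangent classes $K_j$. Let $A=\sum a_ix_i+\sum c_jy_j$. The Chern character of the monomial is the integral over $y_1,\dots,y_m$ of
\[
\exp\big(r\,c_1(\Theta)+\pi_*(\ell A)\big)\prod_j\frac{K_j}{e^{k_jK_j}-1}.
\]
The class $\ell_0=\ell-K/2-A/r$ has degree zero on the fibers. Put $\theta=-\frac12\pi_*(\ell_0^2)$. Since $\pi_*(K^2)=12\lambda_1$, completing the square gives
\[
r\,c_1(\Theta)+\pi_*(\ell A)=r\theta+\frac r2\lambda_1+\frac1{2r}\pi_*(A^2+rAK).
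\]

Consider the finite map $L\mapsto L^{2r}(-2A)\otimes\omega_\pi^{-r}$ from $J^d$ to the Jacobian. The class $(2r)^2\theta$ is the pullback of the normalized symmetric theta class $\theta_0$. Since $[N]^*\theta_0=N^2\theta_0$ and $[N]$ has degree $N^{2g}$, only the $g$-th power of $\theta_0$ has nonzero pushforward. Hence $e^{r\theta}$ pushes forward to $r^g$. The relative Todd class of $J^d$ is $e^{-\lambda_1/2}$, because the Hodge bundle has $\ch_{2i}=0$ for $i>0$ \cite{Mu}. So the Chern character of the pushforward of our monomial is
\begin{equation}\label{eq:gas}
r^ge^{(r-1)\lambda_1/2}\int_{\mathcal C^m/M_{g,n}}\exp\Big(\frac{\pi_*(A^2+rAK)}{2r}\Big)\prod_j\frac{K_j}{e^{k_jK_j}-1}.
\end{equation}

Now we sum over all monomials. Call the coefficient $c_x$ of a point $x$ in $A$ its charge, and let $\Delta_{xy}$ denote a diagonal. The exponent in \eqref{eq:gas} is
\[
\sum_x\frac{c_x(r-c_x)}{2r}K_x+\sum_{\{x,y\}}\frac{c_xc_y}r\Delta_{xy}.
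\]
We impose the divisibility condition by the factor $\frac1r\sum_\rho\prod_x\rho^{c_x}$, and we fix $\rho$.

We use the classical Mayer expansion. Write each factor $e^{c_xc_y\Delta_{xy}/r}$ as $1+(e^{c_xc_y\Delta_{xy}/r}-1)$, and expand the product as a sum over simple graphs on the $n+m$ points. Since $\Delta_{xy}^2=-K_x\Delta_{xy}$, a connected component with $v$ vertices contributes the class of the small diagonal times
\begin{equation}\label{eq:cluster}
(-K)^{1-v}\prod_{\text{edges }xy}\big(e^{-c_xc_yK/r}-1\big).
\end{equation}
This is a power series in $K$, since there are at least $v-1$ edges. Components containing two markings contribute zero, because the markings are disjoint.

The series $\gamma_\rho(e^W)$ and $\gamma_\rho(z^ae^W)$ are given by the same graph sums, with no marking and with one marking of charge $a$ respectively. One replaces $K_x$ by $u$, replaces $\Delta_{xy}$ by $-u$, and replaces the integral over each $y_j$ by division by $-u$. By the exponential formula and \eqref{eq:cluster}:
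\begin{itemize}
\item the sum over connected graphs with no marking, before the last integration, is $-u\log\gamma_\rho(e^W)$ at $u=K$;
\item the sum over connected graphs containing $x_i$ is $\gamma_\rho(z^{a_i}e^W)/\gamma_\rho(e^W)$ at $u=\psi_i$.
\end{itemize}
In particular, both expressions are power series in $u$, which proves the first assertion. The contribution of $\rho$ is
\[
r^{g-1}e^{(r-1)\lambda_1/2}\exp\Big(-\sum_{j\geq-1}s_{\rho,j}\,\pi_*K^{j+1}\Big)\prod_i\frac{\gamma_\rho(z^{a_i}e^W)}{\gamma_\rho(e^W)}(\psi_i).
\]
It remains to substitute $\pi_*1=0$ and $\pi_*K^{j+1}=\kappa_j-\sum_i\psi_i^j$ for $j\geq0$.
\end{proof}

\subsection{The edge term}
Checking on monomials shows that
\begin{equation}\label{eq:inv}
\gamma_\rho\big(z^rh(qz)\big)=\gamma_\rho\big(h(z)\big).
\end{equation}
It follows that $I_\rho\circ\T=I_\rho$.

\begin{lemma}\label{lem:unit}
At $u'=-u$, we have $(I_\rho\otimes I_{\rho'})(\K)=r\,\delta_{\rho\rho'}$.
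\end{lemma}

\begin{proof}
Set $q'=q^{-1}$, $x=z/z'$ and $\gamma=\gamma_\rho\otimes\gamma_{\rho'}$. Put
\[
X=e^{\varphi(z,z')+W(z,q)+W(z',q')},\qquad A=z'^rX(z,q'z'),\qquad B=z^rX(qz,z').
\]
We have $W(z,q)+W(z,q^{-1})=\sum t_{k,b}z^{kb}$. By \eqref{eq:diag}, both $A$ and $B$ restrict to $z^r$ on $z'=z$. So $C=(A-B)/(1-x)$ is a Laurent polynomial in $z,z'$ at each order in $t$, and
\[
\K\,e^{W(z,q)+W(z',q')}=X-A+C .
\]
The factors $e^{-s_{\rho,-1}/u}$ and $e^{-s_{\rho',-1}/u'}$ cancel when $\rho=\rho'$. So it is enough to show that $\gamma(X-A+C)=r\delta_{\rho\rho'}$.

Apply \eqref{eq:inv} to $x^mX$ in each of the two variables. Since $q'=q^{-1}$, we obtain
\[
\gamma(x^mA)=q^{-m}\gamma(x^mX)=\gamma(x^mB)\qquad(m\in\Z).
\]
Hence $\gamma(X-A)=0$, and $\gamma(x^mC)$ is independent of $m$. On the other hand,
\[
\gamma(z^az'^{a'})=\rho^a\rho'^{a'}q^{(a-a')(r-a-a')/2r}.
\]
If $C_e$ is the part of $C$ of total degree $e$ in $z,z'$, this gives
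\[
\gamma(x^mC)=\sum_e\chi_e^m\,\gamma(C_e),\qquad \chi_e=(\rho/\rho')\,q^{(r-e)/r}.
\]
The $\chi_e$ are distinct, so $\gamma(C_e)=0$ unless $\chi_e=1$. That equation means $\rho=\rho'$ and $e=r$. This settles the case $\rho\neq\rho'$.

If $\rho=\rho'$, then $\gamma(C)=C_r(1,1)$ is the coefficient of $z^r$ in
\[
C(z,z)=z\partial_z(B-A)\big|_{z'=z}=z^r\cdot z\partial_z\log(B/A)\big|_{z'=z}.
\]
The series $\log(B/A)-r\log(z/z')$ is linear in $t$. Its $t_{k,b}$-coefficient is homogeneous of degree $kb$ in $z,z'$, and it is zero when $b=0$. So the coefficient of $z^r$ is $r$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
We use the following form of the classification. The actions of $R$-matrices and translations are described in \cite[Section 2]{PPZ}.

\begin{thm}[\cite{Te}]\label{thm:Te}
Let $(A_{g,n})_{n\geq1}$ be a cohomological field theory over $\C$, not required to satisfy the unit axiom. Suppose that its degree zero part $\omega$ is a semisimple Frobenius algebra. Then $A=RT\omega$ for an $R$-matrix $R=1+O(u)$ and a translation $T=O(u^2)$.
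\end{thm}

Here $T\omega$ is a direct sum of rank one theories $\omega_\sigma\exp(\sum_{j\geq1}c_{\sigma,j}\kappa_j)$. Over $M_{g,n}$, the matrix $R$ acts by inserting $R^{-1}(\psi_i)$ at each marking. The axioms are defined over $\mathbb Q$, and $\Lambda$ embeds in $\C$ as a $\mathbb Q$-algebra, so we may apply the theorem to theories with coefficients in $\Lambda$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first step is to reduce to a state space of rank $r$. Modulo $(t,u)$, the operator $\T-1$ is multiplication by $z^r-1$. By successive approximation, $1,z,\dots,z^{r-1}$ generate $\mathcal H/(\T-1)\mathcal H$ over $\Lambda[[u]]$. The matrix $\big(I_\rho(z^a)\big)_{\rho,\,0\leq a<r}$ reduces to $(\rho^a)$, so it is invertible. Since $I_\rho\circ\T=I_\rho$, the $I_\rho$ form a system of coordinates on this quotient. Let $(e_\rho)$ be the dual basis, and put
\[
A_{g,n}(\rho_1,\dots,\rho_n)=e^{-(r-1)\lambda_1/2}\,\Omega_{g,n}(e_{\rho_1},\dots,e_{\rho_n}).
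\]
By Lemma \ref{lem:shift},
\begin{equation}\label{eq:legs}
\Omega_{g,n}(\eta_1,\dots,\eta_n)=e^{(r-1)\lambda_1/2}\sum_{\rho_1,\dots,\rho_n}A_{g,n}(\rho_1,\dots,\rho_n)\prod_iI_{\rho_i}(\eta_i)(\psi_i).
\end{equation}

We say that a symmetric system of such classes has \emph{propagator} $\Pi$ if its pullback under each gluing map is the contraction with $\Pi_{\rho\rho'}(\psi,\psi')$ at the two new markings. The class $\lambda_1$ is additive under gluing. So Theorem \ref{thm:split} says that $A$ has propagator
\[
\Pi_{\rho\rho'}=(I_\rho\otimes I_{\rho'})(\K)=r\delta_{\rho\rho'}-(u+u')\E_{\rho\rho'} .
\]
Define a diagonal system by
\[
D_{g,n}(\rho,\dots,\rho)=r^{g-1}\exp\Big(-\sum_{j\geq0}s_{\rho,j}\kappa_j\Big),
\]
with all other values zero. By Lemma \ref{lem:int}, the systems $A$ and $D$ agree on $M_{g,n}$.

The second step is to make the propagator constant. Let $U$ be a matrix of power series with $U_{\rho\rho'}(u,u')=U_{\rho'\rho}(u',u)$. Let $U*A$ be the sum over stable graphs, weighted by $1/|\Aut\Gamma|$, with $A$ at the vertices and $U$ at the edges. This operation does not change the restriction to $M_{g,n}$. As for the $R$-matrix action in \cite[Section 2]{PPZ}, it has two further properties.
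\begin{enumerate}
\item The system $U*A$ has propagator $\Pi-(u+u')U$. Indeed, when a stratum is pulled back to a boundary divisor, the distinguished node either arises within a vertex or is one of the edges. The first case contributes $\Pi$. The second contributes $U$ times the excess class $-\psi-\psi'$.
\item We have $U_1*(U_2*A)=(U_1+U_2)*A$, since both sides are sums over stable graphs with edges of two colors.
\end{enumerate}
By Lemma \ref{lem:unit}, we may take $U=-\E$. Then $\widetilde A=(-\E)*A$ has the constant propagator $r\delta_{\rho\rho'}$, so it is a cohomological field theory. It agrees with $D$ on $M_{g,n}$. In particular, its degree zero part is semisimple.

The last step is to show that $\widetilde A=D$. Write $\widetilde A=RT\omega$ by Theorem \ref{thm:Te}. On $M_{g,2}$ we obtain
\[
\sum_\sigma e^{-2gs_{\sigma,0}}\,e^{\sum_{j\geq1}c_{\sigma,j}\kappa_j}\,R^{-1}(\psi_1)^\sigma_\rho\,R^{-1}(\psi_2)^\sigma_{\rho'}
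=\delta_{\rho\rho'}\,e^{-2gs_{\rho,0}}\,e^{-\sum_{j\geq1}s_{\rho,j}\kappa_j}.
\]
The classes $\psi_1,\psi_2,\kappa_1,\kappa_2,\dots$ satisfy no relations in a range of degrees that tends to infinity with $g$ \cite{Mi,Lo}. In this range we may set $\psi_2=0$, which leaves only the term $\sigma=\rho'$. Letting $g$ grow, we find $R=1$ and $c_{\rho,j}=-s_{\rho,j}$.

Thus $\widetilde A=D$, and $A=\E*D$ by property (2). Substituting this in \eqref{eq:legs} gives the formula.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pixton}]
At $t=0$ we have $s_{\rho,j}=0$ and $I_\rho=\gamma_\rho$. By \eqref{eq:Kexp},
\[
\E_{\rho\rho'}=\sum_{w=0}^{r-1}(\rho/\rho')^w\,\frac{1-e^{w(r-w)(u+u')/2r}}{u+u'}.
\]
Summing over $\rho(v)$ imposes the congruence at $v$ and gives a factor $r$. The total power of $r$ is $\sum_vg(v)=g-h^1(\Gamma)$. Remove the factor $e^{a_i\psi_i/2}$ from each leg. The remaining graph sum is $r^g$ times Pixton's sum, with its degree $d$ part multiplied by $(-2r)^{-d}$.
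\end{proof}

\begin{ex}
Take $g=n=r=1$ and consider $RF_*(\Theta\otimes z_1^{-2}\otimes N_2)$. To first order in $t=t_{1,2}$,
\[
\K=1+t\,zz'\big(1-(1+q)z-(1+q')z'\big),\qquad \E(0,0)=\tfrac1{12}t,
\]
\[
s_{0}=\tfrac32t,\qquad s_{1}=-\tfrac{13}{12}t,\qquad I(z^{-2})=e^{-3u}+t\big(-\tfrac52+\tfrac{53}{12}u+\cdots\big).
\]
Theorem \ref{thm:main} gives rank $-4$ and degree $\frac{10}{24}+\frac1{24}$, where the last term comes from the graph with a loop.

This can be checked directly. The relevant component of $\G_{1,1}$ is $\Mb_{1,2}\times B\C^\times$. There $\Theta=\mathcal O(\sigma)$ for the zero section $\sigma$, and $\ch(z_1^{-2}\otimes N_2)=-4\sigma-3\lambda_1+\frac13[\mathrm{pt}]$. Grothendieck--Riemann--Roch again gives rank $-4$ and degree $\frac{11}{24}$.
\end{ex}

\section{The dependence on the level}
We deduce Theorem \ref{thm:poly} by rewriting Theorem \ref{thm:main} as a sum over weightings. By \cite[Appendix A]{JPPZ}, the sum of a fixed polynomial in the weights, taken over all weightings mod $r$ of a connected graph with fixed leg weights of sum zero, is a polynomial in $r$ for large $r$. We bound its degree by counting the weightings, as Tseng--You \cite{TY} do for root stacks.

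\begin{proof}[Proof of Theorem \ref{thm:poly}]
We work modulo a fixed power of the ideal $(t)$. Grade $\C[t][\rho^{\pm1},\rho'^{\pm1},a,r^{\pm1}]$ by total degree in $a$ and $r$. Call a series in $u,u'$ over this ring \emph{controlled} if, for every $e$, its coefficients of total degree $e$ in $u,u'$ have degree at most $e$.

In the Mayer expansion of Lemma \ref{lem:int}, a marking of charge $a$ has the weight $\rho^aq^{a(r-a)/2r}$. All other factors have coefficients that are polynomial in $\rho^{\pm1}$, $a/r$ and $1/r$. So the $s_{\rho,j}$ have degree at most zero, and $\rho^{-a}I_\rho(z^a)$ is controlled. It remains controlled when $a$ is replaced by $c$, $a+c$, $r+c$ or $r-a+c$ for a constant $c$. Using \eqref{eq:Kexp} and $r\delta_{\rho\rho'}=\sum_{a=0}^{r-1}(\rho/\rho')^a$, we obtain
\[
(u+u')\E_{\rho\rho'}=\sum_{a=0}^{r-1}(\rho/\rho')^aX(a)+X_0 ,
\]
where $X(a)$ and $X_0$ are controlled and $X_0$ does not involve $a$. Apply the linear operator
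\[
f(u,u')\longmapsto\frac{f(u,u')-f(u,-u)}{u+u'} .
\]
It shows that $\E_{\rho\rho'}$ has an expression of the same form, in which coefficients of degree $e$ in $u,u'$ have degree at most $e+1$. The extra unit matches the codimension contributed by the edge itself.

Insert this expression in Theorem \ref{thm:main}, and choose one of its two summands on each edge of $\Gamma$. Let $\Gamma'$ be the spanning subgraph formed by the edges where the sum over $a$ is chosen. For each monomial in the roots of unity, summing over $\rho(v)$ gives a factor $r$ and a congruence at $v$. Hence $\ch_dRF_*(\Theta^r\otimes\alpha)$ is a finite sum of fixed classes multiplied by expressions
\[
r^{g-h^1(\Gamma)}\sum_wQ(w,r).
\]
Here $w$ runs over the weightings mod $r$ of $\Gamma'$ with fixed integer leg weights at the vertices, and $Q$ is a polynomial in $w$ and $r^{\pm1}$ of degree at most $d$. The factor $e^{(r-1)\lambda_1/2}$ respects this bound.

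For large $r$ the sum is empty unless the leg weights add up to zero on each component of $\Gamma'$. In that case it is a Laurent polynomial in $r$, by the result of \cite{JPPZ} recalled above. It has $r^{h^1(\Gamma')}\leq r^{h^1(\Gamma)}$ terms, each of size $O(r^d)$. So $\ch_d$ is, for large $r$, a Laurent polynomial of degree at most $g+d$.

It remains to exclude negative powers of $r$. The class $d!\ch_d$ lies in the image of $H^{2d}(\Mb_{g,n},\Z)$, which is a lattice independent of $r$. Its finite difference of order $g+d+1$ in $r$ lies in this lattice and tends to zero. It therefore vanishes for large $r$, and $\ch_d$ is a polynomial.
\end{proof}

\begin{rmk}
The bound can be attained: for $g=n=1$, Corollary \ref{cor:pixton} gives $\deg\ch_1RF_*\Theta^r=-(r-1)(r+2)/48$. The corollary and Theorem \ref{thm:poly} also show that $r^{d-g}$ divides the polynomial $\mathsf P_g^{d,r}(A)$ in cohomology for $d>g$. The vanishing of its constant term recovers, in cohomology, the double ramification relations proved by Clader--Janda \cite{CJ}.
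\end{rmk}

\end{document}
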